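\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\pim}{\pi^{\min}}

\begin{document}

\title{Rainbow Tur\'an densities of paths and cycles\\ with few colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_k$ be graphs on the same $n$ vertices with no \emph{rainbow} copy of a graph $F$, that is, no copy whose edges come from distinct graphs $G_i$. We ask how large $\min_i e(G_i)$ can be when $F$ is a path or a cycle and $k$ is close to $e(F)$.

For the path of length four and $k=4$ we show that the extremal density is $153-108\sqrt2$. This proves a conjecture of Antoniuk, Grzesik, Prorok and Ruci\'nski. For every odd $\ell\ge3$ we show that $\ell+1$ graphs with more than $n^2/4+(\ell+1)n/2$ edges each contain a rainbow $C_\ell$. This determines the extremal density of every odd cycle for all $k>\ell$, and the statement fails for $k=\ell$. For $k=e(F)$ we also give bounds for all paths and cycles that do not depend on the length.
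\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_k$ be graphs on a common vertex set $V$. We regard the edges of $G_i$ as having color $i$, and write $M(G_1,\dots,G_k)$ for the colored multi-graph formed by all these edges. A subgraph or a walk in it is \emph{rainbow} if no color occurs on it twice. For a graph $F$, let $ex_k^{\min}(n,F)$ be the largest value of $\min_i e(G_i)$ over all such multi-graphs on $n$ vertices with no rainbow copy of $F$. The \emph{rainbow Tur\'an density} of $F$ is
\[
\pim_k(F)=\lim_{n\to\infty}ex_k^{\min}(n,F)\Big/\binom n2 .
\]
This limit exists by a theorem of Im, Kim, Lee and Seo \cite[Theorem 1.1]{IKLS}.

The problem is most delicate when there are few colors to spare. If $k=e(F)$, then a rainbow copy has to use every color, and a single awkward color can obstruct it. Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal \cite{ADGMS} showed that Mantel's theorem does not carry over to this case:
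\begin{equation}\label{tri}
\pim_3(K_3)=\frac{52-4\sqrt7}{81}\approx0.5113 .
\end{equation}
In this paper we study paths and longer cycles in the same range.

\subsection{Results on paths}\label{s:paths}

Let $P_{\ell+1}$ be the path with $\ell$ edges. Babi\'nski and Grzesik \cite{BG} found $\pim_k(P_4)$ for all $k$; in particular, $\pim_3(P_4)=1/4$. Antoniuk, Grzesik, Prorok and Ruci\'nski \cite{AGPR} proved that $\pim_5(P_5)=\pim_6(P_5)=1/4$ and $\pim_9(P_5)=1/9$. They singled out $k=4$ as the hardest case, and solved it under the extra assumption that every pair of vertices carries an edge.

Without that assumption, they showed that the density exceeds $1/4$, by the following construction. Split $V$ into sets $A_1,A_2,A_3$, each of size about $(3-2\sqrt2)n$, and a remainder $B$. For $i\le3$ let $G_i$ consist of a clique on $A_i$ and a clique on $B$, and let $G_4$ be the clique on $A_1\cup A_2\cup A_3$. Each color has density $153-108\sqrt2+o(1)$. A rainbow path through an edge of $G_4$ meets at most two of the sets $A_i$, so it misses a color. They conjectured that this construction is asymptotically optimal \cite[Section 5.1]{AGPR}. Our first result confirms this.

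\begin{theorem}\label{thm:P5}
We have $\pim_4(P_5)=153-108\sqrt2\approx0.2649$.
\end{theorem}

\subsection{Results on cycles}

Taking all $G_i$ equal to one balanced complete bipartite graph shows that $\pim_k(C_\ell)\ge1/2$ for odd $\ell$. Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV} determined the maximum of $\sum_ie(G_i)$ for 3-color-critical graphs and large $n$, and their theorem gives equality for $k\ge2\ell-2$. A bound on the sum cannot do the same for smaller $k$, because $\ell-1$ complete graphs contain no rainbow $C_\ell$. We show that one spare color is enough, whatever the length of the cycle.

\begin{theorem}\label{thm:odd}
For every odd $\ell\ge3$, every $k\ge\ell+1$ and every $n$,
\[
\left\lfloor\frac{n^2}4\right\rfloor\le ex_k^{\min}(n,C_\ell)\le\frac{n^2}4+\frac{(\ell+1)n}2 .
\]
In particular, $\pim_k(C_\ell)=1/2$.
\end{theorem}

\noindent Note that $\ell$ may grow with $n$; the two bounds agree asymptotically whenever $\ell=o(n)$.

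Our last result concerns the case with no spare color. Here the general estimates of \cite{IKLS} give $\pim_\ell(P_{\ell+1})\le(1-1/\ell)^2$ and, for even $\ell$, $\pim_\ell(C_\ell)\le1-1/\ell$. Both bounds tend to $1$, but the densities do not.

\begin{theorem}\label{thm:all}
For every $\ell\ge4$,
\[
153-108\sqrt2\le\pim_\ell(P_{\ell+1})\le\frac12
\qquad\text{and}\qquad
\frac{52-4\sqrt7}{81}\le\pim_\ell(C_\ell)\le\frac23 .
\]
\end{theorem}

\noindent Together with \eqref{tri}, Theorems \ref{thm:odd} and \ref{thm:all} show that for odd $\ell$,
\[
\pim_k(C_\ell)=\frac12\quad\text{if and only if}\quad k\ge\ell+1 .
\]
We do not determine the densities in Theorem \ref{thm:all}, apart from $\pim_4(P_5)$.

\subsection{Notation}

We write $N_i(u)$ for the neighborhood of $u$ in $G_i$, and call its elements the \emph{$i$-neighbors} of $u$. An \emph{$i$-edge} is an edge of $G_i$, and $V_i$ is the set of non-isolated vertices of $G_i$. For a graph $G$ with no index we use $N_G(u)$ and $d_G(u)$.

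\subsection{Homomorphisms}

Forbidding a rainbow $F$ leads to the same density as forbidding rainbow copies of all edge-preserving homomorphic images of $F$ \cite[Theorem 4.4]{IKLS}; see also \cite[Section 1.4]{AGPR}. We use the following special case. In a walk, vertices may repeat.

\begin{theorem}[\cite{IKLS}]\label{thm:hom}
The density $\pim_k(P_{\ell+1})$ does not change if all rainbow walks of length $\ell$ are forbidden. The density $\pim_k(C_\ell)$ does not change if all closed rainbow walks of length $\ell$ are forbidden.
\end{theorem}

\subsection{Organization of the paper}

Theorem \ref{thm:P5} is proved in Section \ref{s:four}. Section \ref{s:long}, which can be read independently, contains the proofs of Theorems \ref{thm:all} and \ref{thm:odd}. In Section \ref{s:conj} we state a conjecture relating cycles to paths.

\section{The path of length four}\label{s:four}

Throughout this section
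\[
s=9-6\sqrt2\approx0.514719,\qquad t=1-s\approx0.485281,\qquad \alpha=s^2=153-108\sqrt2\approx0.264935 .
\]
Note that $1/s=1+\sqrt{8/9}$.

We put positive or zero weights $\mu(u)$ with sum $1$ on the vertices. In this section only, $|X|$ denotes the \emph{weight} of a set $X$. Let
\[
d_i(u)=|N_i(u)|\qquad\text{and}\qquad e_i=\sum_{u}\mu(u)d_i(u).
\]
Thus $e_i$ is the weight of the set of ordered pairs that are $i$-edges, and uniform weights give $e_i=2e(G_i)/n^2$. By Theorem \ref{thm:hom} and the construction in Section \ref{s:paths}, Theorem \ref{thm:P5} follows from the next statement.

\begin{theorem}\label{thm:weighted}
If $M(G_1,G_2,G_3,G_4)$ has no rainbow walk of length four, then $\min_ie_i\le\alpha$ for every choice of weights.
\end{theorem}

The proof has three parts. First we find a vertex of large degree that plays the role of a vertex of $B$ in the construction. Then we find three vertices that play the roles of vertices of $A_1,A_2,A_3$. Finally we show that these four vertices cannot all satisfy the optimality condition for the weights. Starting from a vertex of large total degree, and tracking the ends of rainbow walks of length two, follows \cite{AGPR}. Perturbation of optimal weights was used for $P_4$ in \cite{BG}.

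\subsection{Optimal weights}

Suppose that Theorem \ref{thm:weighted} fails for $M$. Choose $\mu$ maximizing $\beta:=\min_ie_i$, so that $\beta>\alpha$, and delete all vertices of weight zero. Since $e_i\le|V_i|^2$,
\begin{equation}\label{support}
|V_i|>s,\ \text{ and every set disjoint from $V_i$ has weight less than $t$.}
\end{equation}

\begin{claim}\label{c:lagrange}
There are $\lambda_1,\dots,\lambda_4\ge0$ with sum $1$ such that $\sum_i\lambda_id_i(u)=\beta$ for every vertex $u$.
\end{claim}

\begin{proof}
Let $I=\{i:e_i=\beta\}$. No vector $\xi\in\mathbb R^V$ with sum zero satisfies $\sum_u\xi(u)d_i(u)>0$ for all $i\in I$, since moving $\mu$ slightly in the direction $\xi$ would increase $\min_ie_i$. By Gordan's theorem of the alternative, some convex combination of the functions $d_i$, $i\in I$, is orthogonal to all vectors with sum zero. It is therefore constant, and its weighted average is $\beta$.
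\end{proof}

For $i\ne j$, let $E_{ij}$ be the set of vertices that have an $i$-neighbor in $V_j$ or a $j$-neighbor in $V_i$. These are the ends of the rainbow walks of length two in colors $i$ and $j$. The following two facts are immediate, and we use them constantly.

\begin{observation}\label{o:E}
If $u\in V_j$ and $i\neq j$, then $N_i(u)\subseteq E_{ij}$. If $\{i,j,h,l\}=\{1,2,3,4\}$, then $E_{ij}\cap E_{hl}=\emptyset$.
\end{observation}

\subsection{A vertex far from one color}

\begin{claim}\label{c:v}
After renaming the colors, there is a vertex $v\notin V_4$ with no neighbor in $V_4$ and with $d_1(v)+d_2(v)+d_3(v)\ge4\beta$.
\end{claim}

\begin{proof}
By averaging, some vertex $v$ has $\sum_id_i(v)\ge4\beta>1$. Write $N_i=N_i(v)$ and $d_i=d_i(v)$. Two of the sets $N_i$ have a common vertex $u$. If $v$ were incident to both other colors, the walk $vuv$ could be extended at both ends to a rainbow walk of length four. So we may assume that $v\notin V_4$.

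Suppose that $v$ has a neighbor in $V_4$, say $N_3\cap V_4\ne\emptyset$. Then $v\in E_{34}$, so $v\notin E_{12}$, which means that
\[
N_1\cap V_2=N_2\cap V_1=\emptyset .
\]

\smallskip\noindent
{\bf Case 1:} $N_1\cup N_2$ meets $V_4$; say $N_1$ does.
Then $v\notin E_{23}$, so $U:=N_1\cup N_3$ is disjoint from $V_2$, and hence from $N_2$. Therefore $Y:=N_1\cap N_3$ is nonempty. This gives $v\in E_{13}$, so $N_2\cap V_4=\emptyset$. We have
\[
d_2+|U|+|Y|=d_1+d_2+d_3>1\qquad\text{and}\qquad|Y|\le|U|<t<1/2,
\]
so $N_2\ne\emptyset$. It follows that $Y\subseteq E_{12}\cap E_{13}\cap E_{23}$. Thus all $4$-neighbors of vertices of $Y$ lie outside $V_1\cup V_2\cup V_3$, in a set of weight less than $t-|U|$. The $4$-edges that avoid $Y$ lie in $V\setminus(N_2\cup Y)$, which has weight less than $|U|$. Hence
\[
e_4\le|U|^2+2|U|(t-|U|)\le t^2<\alpha,
\]
a contradiction.

\smallskip\noindent
{\bf Case 2:} $N_1\cup N_2$ is disjoint from $V_4$.
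Since $N_1\cap N_2=\emptyset$, we have $d_1+d_2<t$. Assume that $d_1\ge d_2$. Then $d_1>0$, so $N_3\subseteq E_{13}$, and
\[
y:=|E_{24}|\le1-d_3<d_1+d_2+1-4\alpha .
\]
Thus $y<0.43$ and $y\le2d_1$. As $N_1$ avoids $V_2\cup V_4$, we get $m:=|V_2\cup V_4|\le1-y/2$.

Let $X=V_2\cap V_4$, $x=|X|$, $f=|X\cap E_{24}|$ and $g=y-f$. Then $f\le x\le m-g$. If an edge of color $2$ or $4$ has one end in $X$, then its other end is in $E_{24}$. The sets $V_2\setminus X$ and $V_4\setminus X$ have total weight $m-x$, and by \eqref{support} each has weight at most $m-s$. Therefore
\[
e_2+e_4\le(m-s)(m-x)+2xg+2f^2 .
\]
The right-hand side is linear in $x$. At $x=f$ and at $x=m-g$ it equals, respectively,
\[
(m-s)(m-f)+2fy\qquad\text{and}\qquad g(3m-s-4y)+2y^2 .
\]
These expressions are linear in $f\in[0,y]$ and in $g\in[0,y]$. Evaluating them at the endpoints and using $m\le1-y/2$, we obtain
\[
e_2+e_4\le\max\left\{t,\ \left(t-\tfrac y2\right)\left(1-\tfrac{3y}2\right)+2y^2,\ y\left(3-s-\tfrac{7y}2\right)\right\}.
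\]
The second term is convex in $y$, equals $t$ at $y=0$, and is less than $0.47$ at $y=0.43$. The third is at most $(3-s)^2/14<0.45$. So $e_2+e_4\le t<2\alpha$, a contradiction.
\end{proof}

Fix such a vertex $v$. From now on $\{i,j,h\}$ always stands for $\{1,2,3\}$. Put
\[
A=V_4,\qquad B=V\setminus A,\qquad a=|A|,\qquad b=|B| .
\]
All neighbors of $v$ lie in $B$, so $4\alpha/3<b<t$. Since $2t<4\alpha$, we also have $v\in V_1\cap V_2\cap V_3$.

Let $B_i$ be the set of vertices of $B$ that have an $i$-neighbor in $A$, and let $b_i=|B_i|$. As $B_i\subseteq E_{i4}$, while $N_j(v)$ and $N_h(v)$ are contained in $E_{jh}$,
\begin{equation}\label{Bi}
B_i\cap N_j(v)=B_i\cap N_h(v)=\emptyset .
\end{equation}
So a vertex of $B_i$ is missing from at least two of the three neighborhoods of $v$, and a vertex of $B_i\cap B_j$ is missing from all three. By Claim \ref{c:v}, this gives
\begin{equation}\label{budget}
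2b_i+b_j\le3b-4\alpha .
\end{equation}

\subsection{A vertex for each of the other colors}

\begin{claim}\label{c:private}
For each $i\in\{1,2,3\}$ there is a vertex $v_i\in V_i\setminus(V_j\cup V_h)$.
\end{claim}

\begin{proof}
Suppose that, say, $V_3\subseteq V_1\cup V_2$. Let $Z_1=A\cap E_{23}$ and $Z_2=A\cap E_{13}$, and assume that $z:=|Z_1|\ge|Z_2|$. Put
\[
r=\sqrt{\alpha-b^2}>0,\qquad \delta=a^2-\alpha>0 .
\]
We will see that color $3$ forces $z$ to be large, whereas colors $1$ and $4$ force it to be small.

For every vertex $u$, the set $N_3(u)\cap A$ is contained in $Z_1$ or in $Z_2$. In particular, $A\cap V_3\subseteq Z_1\cup Z_2$. Hence $e_3\le b^2+2z^2+2b_3z$, and so
\begin{equation}\label{zlarge}
r^2<2z(z+b_3).
\end{equation}

Let $x=|Z_1\cap V_1|$, $g=|(A\cap V_1)\setminus Z_1|$ and $y=g+x/2$. Since $Z_1\cap E_{14}=\emptyset$, no $4$-edge joins $Z_1$ to $V_1$, and no $1$-edge joins $Z_1$ to $A$. The first fact gives $e_4\le a^2-2zg-zx$, so $2zy<\delta$. The second gives $e_1\le b^2+g^2+2b_1(2y-g)$. This bound is convex in $g\in[0,y]$, so $r^2<\max\{y^2+2b_1y,\ 4b_1y\}$. Consequently,
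\[
\frac{r^2}y<\max\left\{\sqrt{r^2+b_1^2}+b_1,\ 4b_1\right\}\le\max\left\{r+\tfrac43b_1,\ 4b_1\right\}.
\]
For the last step, note that $\sqrt{r^2+b_1^2}$ is at most $r+b_1/3$ if $b_1\le3r/4$, and at most $5b_1/3$ otherwise.

Set $\xi=\sqrt{z/r}$, $p=b_1/r$, $q=b_3/r$ and $\eta=\delta/r^2$. We have shown that
\begin{equation}\label{two}
2\xi^2(\xi^2+q)>1\qquad\text{and}\qquad
\xi^2<\max\left\{\tfrac\eta3\left(2p+\tfrac32\right),\ 2\eta p\right\}.
\end{equation}
We next check that
\begin{equation}\label{line}
2p+q+\tfrac94\eta\le2.52 .
\end{equation}
By \eqref{budget}, it is enough to show that $(b-\frac43\alpha)r+\frac34\delta-0.84r^2\le0$. The Cauchy--Schwarz inequality gives $r+1.8b\le\sqrt{4.24\alpha}<1.06$. Substituting $r<1.06-1.8b$ in the first term, and $\delta=(1-b)^2-\alpha$ and $r^2=\alpha-b^2$ in the other two, bounds the expression by
\[
-0.21b^2+(2.4\alpha-0.44)b+0.75-\tfrac{9.01}3\alpha\ \le\ -0.21b^2+0.19585b-0.04568 .
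\]
This is negative, because $0.19585^2<0.03836<0.84\cdot0.04568$. So \eqref{line} holds.

Suppose that $\xi^2<2\eta p$. By the AM--GM inequality, $2p+\frac94\eta\ge3\xi$. Thus $q\le2.52-3\xi$ and $\xi\le0.84$. The function $2\xi^2(\xi^2-3\xi+2.52)$ has derivative $8\xi(\xi-1.05)(\xi-1.2)$, so it increases on $[0,0.84]$. Hence
\[
2\xi^2(\xi^2+q)\le2\cdot0.84^4<1 .
\]
Suppose instead that $\xi^2<\frac\eta3(2p+\frac32)$. Now AM--GM gives $(2p+\frac32)+\frac94\eta\ge\sqrt{27}\,\xi$. Thus $q\le4.02-\sqrt{27}\,\xi$ and $\xi\le0.78$, and so
\[
2\xi^2(\xi^2+q)\le2\xi^2(4.02-4.41\xi)\le\frac{8\cdot4.02^3}{27\cdot4.41^2}<1 .
\]
Both cases contradict \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weighted}}

Fix $v_1,v_2,v_3$ as in Claim \ref{c:private}. The vertex $v_i$ is incident only to color $i$ and possibly to color $4$. Let $U_i=N_i(v_i)$. Take the multipliers from Claim \ref{c:lagrange}, assume that $\lambda_1\le\lambda_2\le\lambda_3$, and put $\lambda=\lambda_4$ and $\Lambda=1-\lambda$. Claims \ref{c:lagrange} and \ref{c:v}, applied to $v$, give
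\begin{equation}\label{atv}
\lambda_1\le\tfrac14\qquad\text{and}\qquad\Lambda b>\alpha .
\end{equation}
Define
\[
C=\frac1\alpha-\frac1\Lambda,\qquad
\sigma=1-\lambda C=\frac1\Lambda+\frac\Lambda\alpha-\frac1\alpha,\qquad
\theta=\min\left\{\sigma,\tfrac12\right\},
\]
and note that $0<C\le1/\alpha-1<2.78$. We collect the numerical facts needed below.

\begin{claim}\label{c:num}
We have $\sigma\ge1/9$ and $\sigma\ge\Lambda C/9$. Moreover, for $0<x<\Lambda$,
\[
\text{\rm(i)}\ \ \frac{2\theta}x+\frac1{\Lambda-x}\ge\frac1\alpha,
\qquad\qquad
\text{\rm(ii)}\ \ \frac{2\theta}x+\frac{1-\theta}{1-x}\ge C .
\]
\end{claim}

\begin{proof}
We repeatedly use the inequality $c/\Lambda+c'\Lambda/\alpha\ge2\sqrt{cc'}/s$ for $c,c'>0$. Since $1/s=1+\sqrt{8/9}$, it gives
\[
\sigma\ge\frac2s-\frac1{s^2}=\frac19
\qquad\text{and}\qquad
\sigma-\frac{\Lambda C}9\ge\frac{2\sqrt{8/9}}s-\frac1{s^2}+\frac19=0 .
\]

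By Cauchy--Schwarz, (i) follows from $(1+\sqrt{2\theta})^2\ge\Lambda/\alpha$. This is clear if $\theta=1/2$. Otherwise $\theta=\sigma\in[1/9,1/2]$. On this interval $(1+\sqrt{2\sigma})^2\ge1.6+4.7\sigma$, as the left side is concave and the inequality holds at both endpoints. Finally,
\[
1.6+4.7\sigma-\frac\Lambda\alpha\ge1.6+\frac{2\sqrt{4.7\cdot3.7}}s-\frac{4.7}\alpha>0.06 .
\]

Likewise, (ii) follows from $\psi(\theta)\ge C$, where $\psi(\theta)=(\sqrt{2\theta}+\sqrt{1-\theta})^2$. The function $\psi$ is concave, with $\psi(1/9)=2$, $\psi(1/3)=8/3$ and $\psi(1/2)>2.9>C$. If $\sigma\le1/3$, then
\[
\psi(\sigma)-C\ge\frac53+3\sigma-C\ge\frac53+\frac{4\sqrt3}s-\frac4\alpha>0.02 .
\]
If $1/3\le\sigma\le1/2$, then $C\le\sigma+2/\alpha-2\sqrt2/s<2.56<\psi(\sigma)$.
\end{proof}

By \eqref{atv}, $\alpha-\lambda a\ge\alpha-\lambda(1-\alpha/\Lambda)=\alpha\sigma$. So Claim \ref{c:lagrange}, applied to $v_i$, gives
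\begin{equation}\label{Ui}
\lambda_i|U_i|>\alpha\sigma,\qquad\text{and}\qquad\lambda_i|U_i|>\alpha\ \text{ if }v_i\in B .
\end{equation}
In particular, $\lambda_1,\lambda_2,\lambda_3>0$. Also $v_1\in A$, because $\lambda_1\le1/4<\alpha$.

For vertices $u,w$, let $\omega(u,w)$ be the sum of the multipliers of the colors that appear on the pair $uw$. Given $c_1,c_2,c_3\ge0$ with sum $C$, define
\[
\varphi(u)=\frac{\omega(v,u)}\Lambda+\sum_{i=1}^3c_i\,\omega(v_i,u).
\]
By Claim \ref{c:lagrange}, the weighted average of $\varphi$ is $(1/\Lambda+C)\beta=\beta/\alpha>1$. Hence
\begin{equation}\label{test}
\text{for every choice of $c_1,c_2,c_3$, some vertex $u$ has }\varphi(u)>1 .
\end{equation}
The first term of $\varphi(u)$ is at most $1$, and it vanishes on $A$. If $v_i\in A$, then $U_i\cap B\subseteq B_i$. In that case, by \eqref{Bi}, the first term is at most $\lambda_i/\Lambda$ on $U_i\cap B$, and it vanishes on $U_i\cap U_j\cap B$ if also $v_j\in A$.

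\begin{claim}\label{c:bridge}
If $v_i,v_h\in A$ and $\lambda_i\le\lambda_j$, then $v_i\notin E_{ij}$.
\end{claim}

\begin{proof}
Suppose that $v_i\in E_{ij}$. Then $v_i\notin E_{h4}$, so $v_i$ has no $4$-neighbor in $U_h$. Take
\[
c_i=\min\{C,\theta/\lambda_i\},\qquad c_j=0,\qquad c_h=C-c_i,
\]
and let $x=\lambda_i+\lambda_j\ge2\lambda_i$. Then $c_i\lambda_i\le\theta$, and either $c_h=0$ or $c_h\le C-2\theta/x$. Since $\Lambda-x=\lambda_h$ and $1-x=\lambda+\lambda_h$, parts (i) and (ii) of Claim \ref{c:num} give
\[
c_h\lambda_h\le1-\lambda_h/\Lambda\qquad\text{and}\qquad c_h(\lambda+\lambda_h)\le1-\theta .
\]
Therefore
\[
\varphi(u)\le
\begin{cases}
\theta+c_h(\lambda+\lambda_h)&\text{if }u\in A\cap U_h,\\
\lambda C+\theta&\text{if }u\in A\setminus U_h,\\
\theta+c_h\lambda_h&\text{if }u\in B\cap U_i\cap U_h,\\
\lambda_i/\Lambda+\theta&\text{if }u\in(B\cap U_i)\setminus U_h,\\
\lambda_h/\Lambda+c_h\lambda_h&\text{if }u\in(B\cap U_h)\setminus U_i,\\
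1&\text{otherwise.}
\end{cases}
\]
As $\theta\le\sigma=1-\lambda C$, $\theta\le1/2$ and $\lambda_i\le\Lambda/2$, every line is at most $1$. This contradicts \eqref{test}.
\end{proof}

Two cases remain. The first is the one in which the extremal construction is tight.

\smallskip\noindent
{\bf Case 1:} $v_2,v_3\in A$.
If $U_i\cap U_j\ne\emptyset$ with $i<j$, then $v_i\in E_{ij}$, contrary to Claim \ref{c:bridge}. So $U_1,U_2,U_3$ are pairwise disjoint. Take $c_i=\kappa/\lambda_i$, where $\kappa=C/(\lambda_1^{-1}+\lambda_2^{-1}+\lambda_3^{-1})$. By the inequality between the harmonic and arithmetic means, and by Claim \ref{c:num},
\[
\kappa\le\frac{\Lambda C}9\le\sigma\qquad\text{and}\qquad
\kappa\le\frac{C(\Lambda-\lambda_i)}4\le1-\frac{\lambda_i}\Lambda\quad\text{for each }i .
\]
Thus $\varphi\le\lambda C+\kappa\le1$ on $A$, and $\varphi\le\lambda_i/\Lambda+\kappa\le1$ on $B\cap U_i$. On the rest of $B$ we also have $\varphi\le1$. This contradicts \eqref{test}.

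\smallskip\noindent
{\bf Case 2:} $v_2\in B$ or $v_3\in B$.
We first show that $v_j\in B$ implies $v_1\in E_{1j}$. Otherwise $U_1\cap U_j=\emptyset$. Since $\lambda_1\le(\Lambda-\lambda_j)/2$, inequality \eqref{Ui} and Claim \ref{c:num}\,(i) then give
\[
|U_1|+|U_j|>\alpha\left(\frac{2\theta}{\Lambda-\lambda_j}+\frac1{\lambda_j}\right)\ge1,
\]
which is impossible.

Now Claim \ref{c:bridge} with $i=1$ shows that both $v_2$ and $v_3$ lie in $B$. Hence $v_1\in E_{13}$, so $v_1$ has no $4$-neighbor in $U_2$. By \eqref{Ui}, $d_4(v_1)\le1-\alpha/\lambda_2$. As $\lambda\le1-2\lambda_2$,
\[
\lambda d_4(v_1)\le(1-2\lambda_2)\left(1-\frac\alpha{\lambda_2}\right)\le\left(1-\sqrt{2\alpha}\right)^2<0.075 .
\]
Moreover, by \eqref{budget}, $|U_1|\le a+b_1\le1+b/2-2\alpha<0.713$. Using \eqref{atv}, we conclude that
\[
\beta=\lambda d_4(v_1)+\lambda_1|U_1|<0.075+\frac{0.713}4<\alpha .
\]
This contradiction completes the proof of Theorem \ref{thm:weighted}, and hence of Theorem \ref{thm:P5}. \qed

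\section{Paths and cycles of every length}\label{s:long}

From now on $|X|$ is the cardinality of $X$. Both upper bounds in this section rest on one idea. We pair up the colors and choose, for each pair, a vertex whose two degrees sum to more than $n$. Once these vertices are sorted by their smaller degree, consecutive ones can be linked. We give the simpler application first.

\subsection{No spare color}\label{s:nospare}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For the lower bound on paths, add $\ell-4$ copies of $G_1$ to the construction of Section \ref{s:paths}. A rainbow path of length $\ell$ would use every color. But a rainbow path through an edge of $G_4$ still misses one of $G_1,G_2,G_3$.

For the lower bound on cycles we extend the construction of \cite{ADGMS}. Split $V$ into sets $A$ and $B$, with $|A|$ about $an$. On $B$ place $\ell-1$ graphs of density $\gamma+o(1)$ with no rainbow $P_\ell$, and add the clique on $A$ to each of them. Let $G_\ell$ consist of all pairs not contained in $A$. Deleting the edge of $G_\ell$ from a rainbow $C_\ell$ leaves a rainbow $P_\ell$. This path must lie in $A$, and then $G_\ell$ does not join its ends. So there is no rainbow $C_\ell$. The densities $a^2+\gamma(1-a)^2$ and $1-a^2$ are equal for $a=(\gamma+\sqrt{2-\gamma})/(2+\gamma)$, which gives
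\begin{equation}\label{transfer}
\pim_\ell(C_\ell)\ge1-\left(\frac{\gamma+\sqrt{2-\gamma}}{2+\gamma}\right)^2 .
\end{equation}
We can take $\gamma=1/4$, by letting $G_1$ be the clique on one half of $B$ and the other graphs the clique on the other half. The right-hand side is then $(52-4\sqrt7)/81$.

For the upper bounds, let $\rho\in\{1/2,2/3\}$ and suppose that $e(G_i)>\rho n^2/2$ for all $i\le\ell$. Put $m=\lfloor\ell/2\rfloor$ and split the first $2m$ colors into pairs. For the $j$th pair there is a vertex whose degrees in the two colors sum to more than $2\rho n$. Call its two neighborhoods $X_j$ and $Y_j$, with $|X_j|\le|Y_j|$, and number the pairs so that $|X_1|\le\dots\le|X_m|$. Then $|Y_j|+|X_{j+1}|>n$, so $Y_j$ meets $X_{j+1}$. It follows that every vertex of $X_1$ is joined to every vertex of $Y_m$ by a rainbow walk using all $2m$ colors. Moreover,
\[
(2\rho-1)n<|X_1|\le|Y_m|\qquad\text{and}\qquad|Y_m|>\rho n .
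\]

Let $\rho=1/2$. If $\ell$ is even, we already have a rainbow walk of length $\ell$. If $\ell$ is odd, then $|V_\ell|>n/2$, so $V_\ell$ meets $Y_m$ and the walk can be extended by color $\ell$.

Let $\rho=2/3$. If $\ell$ is even, then $X_1$ meets $Y_m$, which gives a closed rainbow walk of length $\ell$. If $\ell$ is odd, note that $(X_1\times Y_m)\cup(Y_m\times X_1)$ contains at least $|X_1|(2|Y_m|-|X_1|)>n^2/3$ ordered pairs. One of them is an edge of $G_\ell$, and it closes the walk.

In both cases Theorem \ref{thm:hom} finishes the proof.
\end{proof}

\subsection{One spare color}

The lower bound in Theorem \ref{thm:odd} comes from the complete bipartite graph. The upper bound follows from the next statement with $2m=\ell+1$. As in \cite{ADGMS}, we only assume a bound on sums of two colors, and we take a smallest counterexample.

\begin{theorem}\label{thm:pairs}
Let $m\ge2$, and let $G_1,\dots,G_{2m}$ be graphs on a common set of $n$ vertices such that
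\[
e(G_{2j-1})+e(G_{2j})>\frac{n^2}2+2mn\qquad\text{for }j=1,\dots,m .
\]
Then $M(G_1,\dots,G_{2m})$ contains a rainbow $C_{2m-1}$.
\end{theorem}

\begin{proof}
Take a counterexample with $n$ minimal. Following \cite{KSSV}, replace the $j$th pair of graphs by their intersection $D_j$ and their union $U_j$. This preserves the hypothesis. It creates no rainbow cycle, since an edge of $U_j$ can be given one of the two original colors and an edge of $D_j$ the other.

Put $L=2m$ and $\sigma_j(u)=d_{D_j}(u)+d_{U_j}(u)$. The hypothesis says that
\begin{equation}\label{excess}
\sum_{u}\big(\sigma_j(u)-n-L\big)>Ln\qquad\text{for every }j .
\end{equation}
Call $u$ \emph{$j$-heavy} if $\sigma_j(u)\ge n+L$. Each term in \eqref{excess} is less than $n$, so there are more than $L$ such vertices for each $j$.

Every vertex is $j$-heavy for some $j$. Indeed, deleting a vertex that is not would decrease each $e(D_j)+e(U_j)$ by at most $n+L-1$, and this would leave a smaller counterexample.

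We now renumber the pairs and choose distinct vertices $z_m,z_{m-1},\dots,z_2$, in this order. At step $j$, consider all pairs not yet numbered, and for each of them all its heavy vertices not yet chosen. Select a pair and a vertex for which the degree in the intersection graph is largest. Give this pair the number $j$, call the vertex $z_j$, and put $p_j=d_{D_j}(z_j)$. The pair that is left over gets the number $1$.

Let $H=\{z_2,\dots,z_m\}$, and let $Z$ be the set of $1$-heavy vertices outside $H$. By construction,
\begin{equation}\label{order}
d_{D_1}(z)\le p_2\le p_3\le\dots\le p_m\qquad\text{for all }z\in Z .
\end{equation}
By \eqref{order} and the definition of a heavy vertex, each of the following intersections has at least $L$ elements:
\begin{itemize}
\item[(a)] $N_{U_i}(z_i)\cap N_{D_j}(z_j)$, for $2\le i<j\le m$;
\item[(b)] $N_{U_1}(z)\cap N_{D_j}(z_j)$, for $z\in Z$ and $2\le j\le m$;
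\item[(c)] $N_{U_i}(u)\cap N_{U_j}(w)$, for an $i$-heavy $u$ and a $j$-heavy $w$.
\end{itemize}
In (c) we use that $d_{U_i}(u)\ge(n+L)/2$, which holds because $D_i\subseteq U_i$. Our cycles have fewer than $L$ vertices, so linking vertices from these intersections can always be chosen distinct from each other and from the other vertices of the cycle.

Let
\[
P=N_{D_2}(z_2)\setminus H\qquad\text{and}\qquad Q=N_{U_m}(z_m)\setminus H .
\]
Then $|P|>p_2-m$ and $|Q|>n/2$.

\begin{claim}\label{c:PQ}
No edge of $U_1$ joins $P$ to $Q$.
\end{claim}

\begin{proof}
Suppose that $uw\in E(U_1)$ with $u\in P$ and $w\in Q$. By (a), there is a path from $u$ through $z_2,\dots,z_m$ to $w$ whose edges belong, in order, to $D_2,U_2,\dots,D_m,U_m$. Together with $uw$ it forms a rainbow $C_{2m-1}$.
\end{proof}

By (b), every vertex of $Z$ has a $U_1$-neighbor in $P$, so Claim \ref{c:PQ} gives $Z\cap Q=\emptyset$. It also shows that every $u\in P$ has $\sigma_1(u)\le2(n-|Q|)<n$. Hence $P\cap Z=\emptyset$, and every vertex of $P$ is $j$-heavy for some $j\ge2$.

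\begin{claim}\label{c:PZ}
No edge of $D_1$ joins $P$ to $Z$.
\end{claim}

\begin{proof}
Suppose that $uz\in E(D_1)$ with $u\in P$ and $z\in Z$, and let $u$ be $j$-heavy, where $j\ge2$. Start with the edge $uz$, and leave $z$ by an edge of $U_1$. By (b) and (a), we can pass through all vertices $z_i$ with $i\ne j$ in increasing order, entering $z_i$ by an edge of $D_i$ and leaving it by an edge of $U_i$. By (c), the edge leaving the last of them (or leaving $z$, if $m=2$) can be chosen to end in $N_{U_j}(u)$. Returning to $u$ closes a cycle that uses every graph except $D_j$ exactly once. This is a rainbow $C_{2m-1}$.
\end{proof}

The two claims imply that every $u\in P$ satisfies
\[
\sigma_1(u)\le(n-|Q|)+(n-|Q|-|Z|)<n-|Z| .
\]
Consider now the sum in \eqref{excess} for $j=1$. By \eqref{order}, the vertices of $Z$ contribute at most $|Z|(p_2-L)$. The vertices of $P$ contribute at most $-|P||Z|\le-(p_2-m)|Z|$, and those of $H$ at most $mn$. All other terms are negative. So the sum is at most $mn<Ln$, which contradicts \eqref{excess}.
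\end{proof}

\section{A conjecture}\label{s:conj}

The value in Theorem \ref{thm:P5} does not persist for longer paths. In the construction of Section \ref{s:paths}, use four equal sets $A_1,\dots,A_4$ instead of three, and keep one color for the clique on their union. For each pair $\{i,j\}$, take a color consisting of cliques on $A_i$, on $A_j$ and on $B$. Let any further colors be copies of these six. A rainbow path through the large clique meets at most two of the sets $A_i$, so it misses one of the six colors. Balancing the sizes gives
\[
\pim_\ell(P_{\ell+1})\ge\left(1+\sqrt{7/8}\right)^{-2}=120-32\sqrt{14}\approx0.2670\qquad\text{for }\ell\ge7 .
\]
We do not have a candidate for the exact value in general. For cycles, we expect that the construction of Section \ref{s:nospare} reduces the problem to paths.

\begin{conjecture}\label{conj}
For every $\ell\ge3$, equality holds in \eqref{transfer} with $\gamma=\pim_{\ell-1}(P_\ell)$.
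\end{conjecture}

For $\ell=3$ this is \eqref{tri}, since $\pim_2(P_3)=1/4$. By \cite{BG}, the conjecture predicts the same value for $C_4$. By Theorem \ref{thm:P5}, it predicts $\pim_5(C_5)\approx0.5120$, and \eqref{transfer} already shows that $\pim_\ell(C_\ell)>\pim_3(K_3)$ for all $\ell\ge5$.

\section*{Generative AI statement}
The proofs and the text of this manuscript were produced by an AI system. No step relies on a computer search.

\end{document}
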